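\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Simplices of constant curvature and Reidemeister torsion:
all moves in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ol{\overline}
\def\g{\mathfrak g}
\def\cK{{\cal K}}
\def\cG{{\cal G}}
\def\cQ{{\cal Q}}
\def\cU{{\cal U}}
\def\cE{{\cal E}}
\def\cR{{\cal R}}
\def\cP{{\cal P}}
\def\cH{{\cal H}}
\def\coker{\mathop{\rm coker}\nolimits}
\def\done{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Korepanov's invariant of moves $3\to3$ is extended to an invariant of all
Pachner moves. The construction works for compact oriented manifolds of any
dimension $n\ge2$, with Euclidean, spherical or hyperbolic simplices, and needs
no acyclicity assumption. We prove that the invariant equals the Reidemeister
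torsion with coefficients in the Lie algebra of motions. For closed manifolds
it is a homotopy invariant when $n$ is even, and it classifies lens spaces when
$n$ is odd. In dimension four this gives the value of Korepanov's expression
for every manifold and every representation.
\end{abstract}

\section{Introduction}

This paper concerns the manifold invariants that Korepanov builds from
Euclidean simplices. The data in \cite{I} are a triangulated closed oriented
four-manifold $M$ and a homomorphism $\varphi$ from $\pi_1(M)$ to the group of
motions of $\mathbb R^4$. An equivariant placement of the vertices of the
universal cover in $\mathbb R^4$ gives lengths to the edges, and one
differentiates the deficit angles with respect to these lengths. The main
result \cite[Theorem~5]{I} says that a combination of a minor of this Jacobian
matrix, areas, volumes and two differential forms survives the moves $3\to3$.

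The sequels \cite{II,III} include the matrix in a longer sequence of linear
maps. They obtain an invariant of all moves {\em provided that the sequence is
exact}, and verify exactness for $S^4$. Baratin and Freidel \cite{BF} found a
state-sum version of this invariant. It remained to decide when the sequence is
exact, what to do when it is not, and what the invariant measures. In dimension
three there is a similar invariant \cite{3dim1,3dim2}, with versions for
spherical tetrahedra \cite{TW} and for manifolds with boundary \cite{Kbd}.
Martyushev \cite{Mart} computed it for lens spaces and recognized the answer as
essentially a squared Reidemeister torsion.

We answer these questions in every dimension. Let $\g$ be the Lie algebra of
motions of the $n$-dimensional Euclidean, spherical or hyperbolic space. We
construct a complex $\cR$ which begins with vertex displacements, length
variations and deficit angles. We show that its cohomology is
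$H^*(M;\g_\varphi)$ and that, for any basis $h$ of this cohomology,
\be
\tau(\cR,h)\prod_{\sigma}\Delta_\sigma^{(-1)^q(q-1)}=\tau(M,\g_\varphi,h).
\label{main}
\ee
Here $\sigma$ runs over the simplices not lying in $\partial M$, and
$q=n-\dim\sigma$. For a Euclidean $k$-simplex, $\Delta_\sigma$ is $k!$ times
its volume. The right-hand side is the Reidemeister torsion. In particular, the
left-hand side is unchanged by all Pachner moves.

Parts of this picture are known. The smooth prototype of $\cR$ is Calabi's
complex \cite{Calabi}. For domains in $\mathbb R^3$, the cohomology of the
discrete complex was found by Christiansen, Hu and Lin \cite{CHL}. For certain
hyperbolic three-manifolds, Wong and Yang \cite{WY} and Ming and Wu \cite{MW}
express the adjoint torsion through Gram determinants and a Jacobian of cone
angles. Ming and Wu evaluate infinitesimal motions at ideal vertices and apply
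Milnor's multiplicativity theorem, and our proof has the same general plan. The
description of motions by bivectors is classical in rigidity theory (see
\cite{Izm}), and complexes like our $\cK$ occur in the theory of skeletal
rigidity \cite{TayW}. To our knowledge, formula (\ref{main}) is new for $n\ge4$,
and in the Euclidean case $n=3$ it had been observed only in examples.

The plan is as follows. Section~\ref{sec local} contains two local formulas,
one for a simplex and one for a cluster of simplices around a face of
codimension two. Section~\ref{sec global} defines $\cR$, and
Section~\ref{sec coh} finds its cohomology. Section~\ref{sec inv} proves
(\ref{main}). Section~\ref{sec parity} shows how the strength of the invariant
depends on the parity of~$n$. In Section~\ref{sec four} we evaluate the
expressions of \cite{I,III}. Section~\ref{sec disc} comments on the results.

\section{The local formulas}
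\label{sec local}

Fix $n\ge2$ and $\kappa\in\{0,1,-1\}$. Let $W=\mathbb R^{n+1}$ have basis
$e_0,\ldots,e_n$ and dual basis $e^0,\ldots,e^n$. Write its vectors as
$x=(x_0,x')$. The space of curvature $\kappa$ is
$$
X=\{x:\ x_0^2+\kappa|x'|^2=1\},\qquad\mbox{with $x_0>0$ if $\kappa\le0$},
$$
and its metric is induced by $\langle x,y\rangle=\kappa x_0y_0+x'\cdot y'$. The
group $G$ of its orientation-preserving isometries lies in $SL(W)$. The Lie
algebra $\g$ of $G$ consists of the fields
$\xi x=(-\kappa\,t\cdot x',\ x_0t+Rx')$, where $t\in\mathbb R^n$ and
$R\in\mathfrak{so}_n$. We identify $\xi$ with the 2-form
$$
A_\xi(x,y)=x_0\,t\cdot y'-y_0\,t\cdot x'+Rx'\cdot y'.
$$
This form is characterized by $A_\xi(p,w)=\langle\xi p,w\rangle$ for $p\in X$
and $w\in T_pX$, so the identification $\g=\Lambda^2W^*$ is $G$-equivariant.
Likewise, we identify $u\in T_pX$ with the linear form on $W$ that vanishes at
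$p$ and equals $\langle u,\cdot\rangle$ on $T_pX$. The value of the field $\xi$
at $p$ is then $A_\xi(p,\cdot)$.

A nondegenerate $k$-simplex $\sigma$ is given by linearly independent vertices
$p_0,\ldots,p_k\in X$. An element of $G$ brings it to {\em normal position},
where the vertices span the same subspace as $e_0,\ldots,e_k$. In this position
we put
$$
\Delta_\sigma=|\det(p_0,\ldots,p_k,e_{k+1},\ldots,e_n)|.
$$
This is $k!$ times the volume if $\kappa=0$, and
$|\det\langle p_i,p_j\rangle|^{1/2}$ otherwise. For a vertex, $\Delta=1$. For
an edge $a$ of length $l_a$, the number $\Delta_a$ is $l_a$, $\sin l_a$ or
$\sinh l_a$. We measure length variations by the {\em strains}
$\varepsilon_a=\Delta_a\,dl_a$. In the Euclidean case $\varepsilon_a=dL_a/2$,
where $L_a=l_a^2$.

For two bases $b,c$ of a vector space, $[b/c]$ denotes the absolute value of
the determinant of $b$ with respect to $c$. We do not distinguish bases with
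$[b/c]=1$. Bases in a short exact sequence are {\em compatible} if the middle
one is the union of the first one and a lift of the last one.

Consider the sequence
\be
0\to\cK(\sigma)\to\g\to\cU(\sigma)\to\cE(\sigma)\to0.
\label{locseq}
\ee
Here $\cK(\sigma)$ consists of the fields vanishing at all vertices of
$\sigma$, the space $\cU(\sigma)=\bigoplus_iT_{p_i}X$ consists of vertex
velocities, and $\cE(\sigma)$ consists of strains on the edges of $\sigma$. The
two middle maps evaluate a field at the vertices and compute the strains
produced by velocities. We use the following standard bases:
\begin{itemize}
\item in $\g$, the basis $c_\g$ of all $e^i\wedge e^j$ with $i<j$;
\item in $\cK(\sigma)$, in normal position, the rotations $e^i\wedge e^j$ with
$k<i<j$;
\item in $\cU(\sigma)$, orthonormal bases of the tangent spaces;
\item in $\cE(\sigma)$, the basis with coordinates $\varepsilon_a$.
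\end{itemize}
The action of $G$ respects these bases, up to determinants $\pm1$. Note that
$\cK(\sigma)=0$ for $k\ge n-1$. Let $\cQ(\sigma)$ be the image of $\g$ in
$\cU(\sigma)$.

\begin{lemma}
\label{lem simplex}
The sequence (\ref{locseq}) is exact. Give $\cQ(\sigma)$ a basis $c_\cQ$ for
which $0\to\cQ(\sigma)\to\cU(\sigma)\to\cE(\sigma)\to0$ has compatible bases.
Let $\tilde c$ be the basis of $\g$ formed by the standard basis of
$\cK(\sigma)$ and a lift of $c_\cQ$. Then
\be
[\tilde c/c_\g]=\Delta_\sigma^{\,k+1-n}.
\label{locdet}
\ee
\end{lemma}

{\it Proof}. For the edge $a=p_ip_j$ we have $p_j=\lambda p_i+\Delta_at$, where
$\lambda$ is a number and $t\in T_{p_i}X$ is the unit vector along $a$. Hence
velocities $u_i,u_j$ produce the strain $\varepsilon_a=-u_i(p_j)-u_j(p_i)$.

Put $\sigma$ in normal position. Let $r_i=p_i$ for $i\le k$ and $r_i=e_i$ for
$i>k$, and let $(r^i)$ be the dual basis. Then $r^i=e^i$ for $i>k$. Call
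{\em adapted} the basis $(r^i\wedge r^j)_{i<j}$ of $\g$ and the bases
$(r^j)_{j\ne i}$ of the spaces $T_{p_i}X$. In the corresponding coordinates
$A_{ij}=A(r_i,r_j)$ and $u_{ij}=u_i(r_j)$, the two middle maps are
\be
u_{ij}=A_{ij}\quad(i\le k,\ j\ne i),\qquad
\varepsilon_{ij}=-u_{ij}-u_{ji}\quad(i<j\le k).
\label{coords}
\ee
So the sequence is exact, even over the integers. Let $b$ be the basis of
$\cQ(\sigma)$ formed by the images of $r^i\wedge r^j$ with $i\le k$, $i<j$. By
exactness over the integers, $b$ is compatible with the adapted basis of
$\cU(\sigma)$ and the standard basis of $\cE(\sigma)$.

A point $p\in X$ followed by an orthonormal basis of $T_pX$ has determinant
$\pm1$ in $W$. So the vectors $r_j$, $j\ne i$, have determinant
$\pm\Delta_\sigma$ in $W/\mathbb Rp_i\cong T_{p_i}X$. Their dual basis, which is
the adapted one, has determinant $\pm\Delta_\sigma^{-1}$. There are $k+1$
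vertices, whence $[b/c_\cQ]=\Delta_\sigma^{-k-1}$. Thus $\tilde c$ has
determinant $\pm\Delta_\sigma^{k+1}$ with respect to the adapted basis of $\g$.
The latter has determinant $\pm\Delta_\sigma^{-n}$ with respect to $c_\g$,
because $\det\Lambda^2T=(\det T)^n$ in dimension $n+1$. \done

Next let $\beta$ be an $(n-2)$-simplex with ordered vertices
$p_0,\ldots,p_{n-2}$. We call it a {\em hinge}. The line $\cK(\beta)$ is spanned
by the unit rotation $J_\beta$ about $\beta$. We direct it so that it turns $y$
towards $z$ when $\det(p_0,\ldots,p_{n-2},y,z)>0$.

Let $w_j\in X$, $j\in\mathbb Z/m$, be such that the $n$-simplices
$s_j=\beta w_jw_{j+1}$ are nondegenerate. They may overlap. Put $f_j=\beta w_j$.
Let $\vartheta_j$ be the dihedral angle of $s_j$ at $\beta$, taken with the sign
of $\det(p_0,\ldots,p_{n-2},w_j,w_{j+1})$. It is a function of the edge lengths
of $s_j$. As in \cite{I}, the {\em deficit angle} is
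$\omega_\beta=-\sum_j\vartheta_j \pmod{2\pi}$. The next lemma is a linearized
form of Regge's interpretation of this angle as a holonomy \cite{Regge}.

\begin{lemma}
\label{lem hinge}
Prescribe arbitrary strains on the edges of the cluster, and choose
$u^j\in\cU(s_j)$ producing them on $s_j$. There is a unique $\xi_j\in\g$ equal
to $u^{j-1}-u^j$ at the vertices of $f_j$, and
\be
\sum_j\xi_j=-d\omega_\beta\,J_\beta .
\label{holonomy}
\ee
\end{lemma}

{\it Proof}. The difference $u^{j-1}-u^j$ produces no strain on $f_j$. So
$\xi_j$ exists by Lemma~\ref{lem simplex}, and it is unique since $\cK(f_j)=0$.
Adding a field $\eta_j\in\g$ to each $u^j$ adds $\eta_{j-1}-\eta_j$ to $\xi_j$.
This does not change the sum.

Put $\beta$ in normal position. By (\ref{coords}), its strains are produced by
some $u^\beta\in\cU(\beta)$ tangent to the subspace $Y=\{x_{n-1}=x_n=0\}$ of
$X$. By Lemma~\ref{lem simplex} we can choose the $\eta_j$ so that every $u^j$
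restricts to $u^\beta$. Then $\xi_j$ vanishes on $\beta$, so $\xi_j=c_jJ_\beta$.
Let $\theta$ be the polar angle in the plane $(x_{n-1},x_n)$, counted in the
direction of $J_\beta$. Evaluation at $w_j$ gives
$$
c_j=d\theta\bigl(u^{j-1}(w_j)\bigr)-d\theta\bigl(u^j(w_j)\bigr).
$$
Now move the vertices of $s_j$ with initial velocities $u^j$, keeping $\beta$
in $Y$. During this motion
$\vartheta_j\equiv\theta(w_{j+1})-\theta(w_j)\pmod{2\pi}$. Therefore
$$
d\vartheta_j=d\theta\bigl(u^j(w_{j+1})\bigr)-d\theta\bigl(u^j(w_j)\bigr).
$$
Summing over $j$, we find $\sum c_j=\sum d\vartheta_j=-d\omega_\beta$. \done

\section{The global case: metric values and their complex}
\label{sec global}

Let $M$ be a compact connected oriented PL manifold of dimension $n$, possibly
with boundary, and let $\varphi\colon\pi_1(M)\to G$ be a homomorphism. We write
$\g_\varphi$ for $\g$ with the action ${\rm Ad}\,\varphi$. Choose a PL
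triangulation of $M$. Generalized triangulations are allowed if their lift to
the universal cover $\tilde M$ is simplicial. A simplex is {\em inner} if it is
not contained in the boundary.

A {\em realization} is a $\varphi$-equivariant map from the vertices of
$\tilde M$ to $X$ under which all simplices are nondegenerate. For a simplicial
triangulation of $M$, a generic equivariant map is a realization, because the
vertices of a simplex lie in different orbits and can be moved independently.
Fix a realization.

Values attached to the simplices of $M$ will always mean equivariant families
of values attached to the simplices of $\tilde M$. Choosing one lift of each
simplex identifies such families with direct sums over the simplices of $M$.
The bases of Section~\ref{sec local} do not depend on this choice. We orient
all simplices equivariantly, using the orientation of $M$ for the
$n$-simplices, and denote incidence numbers by $(\sigma:\rho)$.

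Put $\cG(\sigma)=\g$, and let $\cal F$ be any of $\cK,\cG,\cQ,\cU,\cE$. For a
face $\rho$ of $\sigma$ there is a map ${\cal F}(\sigma)\to{\cal F}(\rho)$. It
is the inclusion for $\cK$, the identity for $\cG$, and the restriction in the
other cases. These maps commute with those in (\ref{locseq}). Define a complex
$\cal F$, graded by codimension, by
$$
{\cal F}^q=\bigoplus_{\sigma\ {\rm inner},\ \dim\sigma=n-q}{\cal F}(\sigma),
\qquad
(\partial x)_\rho=\sum_{\sigma}(\sigma:\rho)\,x_\sigma|_\rho .
$$
Lemma~\ref{lem simplex} gives two short exact sequences of complexes:
\be
0\to\cQ\to\cU\to\cE\to0,\qquad 0\to\cK\to\cG\to\cQ\to0.
\label{ses}
\ee
The complex $\cG$ is the cochain complex, with coefficients in $\g_\varphi$, of
the cells dual to the inner simplices. These cells fill $M$ if $M$ is closed,
and form a spine of $M$ otherwise. Hence $H^*(\cG)=H^*(M;\g_\varphi)$.

Our main object is the sequence
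\be
\cR:\qquad
0\to\cR^0\xrightarrow{d^0}\cR^1\xrightarrow{d^1}\cK^2
\xrightarrow{\partial}\cK^3\xrightarrow{\partial}\cdots
\xrightarrow{\partial}\cK^n\to0 .
\label{R}
\ee
Here $\cR^0=\bigoplus_vT_vX$ consists of the velocities of all vertices, and
$\cR^1$ consists of the strains of all edges. The map $d^0$ computes the
strains produced by velocities. The map $d^1$ is given by
$(d^1\varepsilon)_\beta=-d\omega_\beta\,J_\beta$. Up to a sign and a rescaling
of its columns, its matrix is the Jacobian matrix of the deficit angles at the
inner hinges. The remaining maps express the Bianchi identities and the
relations among them. All terms carry their standard bases.

We now fix the conventions for torsion. Let $C$ be a finite complex of
finite-dimensional real spaces with bases $c^q$, and let $h^q$ be cocycles
representing bases of $H^q(C)$. Choose families $b^q$ in $C^q$ such that $db^q$
is a basis of $dC^q$. The torsion is
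\be
\tau(C,h)=\prod_qD_q^{(-1)^{q+1}},\qquad D_q=[db^{q-1},h^q,b^q/c^q].
\label{tau}
\ee
It does not depend on the $b^q$. We use three standard facts.

\begin{itemize}
\item[(T1)] If $0\to C'\to C\to C''\to0$ is exact with compatible bases, then
$$\tau(C,h)=\tau(C',h')\,\tau(C'',h'')\,\tau(\cH).$$
Here $\cH$ is the long exact cohomology sequence, based by $h',h,h''$, with
$H^0(C')$ in degree zero \cite[Theorem~3.2]{Milnor}.
\item[(T2)] The torsion is $1$ if $C$ comes from a based complex of free
abelian groups with free cohomology and $h$ is an integral basis. Indeed, one
can then choose all the bases in (\ref{tau}) integral.
\item[(T3)] Let $F$ be a based representation of $\pi_1(M)$ by matrices of
determinant $\pm1$. The torsion $\tau(M,F,h)$ of the cellular cochain complex
with coefficients in $F$ is unchanged by subdivisions and collapses
\cite{Milnor,Muller}. It is the {\em Reidemeister torsion}.
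\end{itemize}
In particular, $\tau(\cG,h)=\tau(M,\g_\varphi,h)$.

\section{Cohomology of the complex}
\label{sec coh}

\begin{theorem}
\label{th coh}
The sequence $\cR$ is a complex, and there are canonical isomorphisms
$H^q(\cR)\cong H^q(M;\g_\varphi)$ for all $q$.
\end{theorem}

{\it Proof}. Let $\rho$ be a vertex or an edge of $\tilde M$. Denote by $C_\rho$
the complex spanned by the inner simplices containing $\rho$, graded by
codimension. If $\rho$ is inner, its link is a sphere, and $C_\rho$ is the
regraded reduced chain complex of this sphere. Otherwise the link is a ball,
and $C_\rho$ is the regraded chain complex of this ball modulo its boundary. In
both cases the integral cohomology of $C_\rho$ is $\mathbb Z$, placed in degree
zero and generated by the sum of the $n$-simplices containing $\rho$.

Collecting the components that belong to one vertex or one edge, we get
\be
\cU=\bigoplus_vT_vX\otimes C_v,\qquad \cE=\bigoplus_a\mathbb R\otimes C_a .
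\label{split}
\ee
So $H^0(\cU)=\cR^0$ and $H^0(\cE)=\cR^1$, and the other cohomology of $\cU$ and
$\cE$ vanishes. The first sequence in (\ref{ses}) now gives $H^q(\cQ)=0$ for
$q\ge2$, together with an exact sequence
\be
0\to H^0(\cQ)\to\cR^0\xrightarrow{d^0}\cR^1\to H^1(\cQ)\to0 .
\label{les1}
\ee

The second sequence in (\ref{ses}) has a connecting map
$\delta\colon H^1(\cQ)\to H^2(\cK)$. Since $\cK^1=0$, the space $H^2(\cK)$ is
the kernel of $\partial$ in $\cK^2$. We claim that the composition
$\cR^1\to H^1(\cQ)\to H^2(\cK)$ is $d^1$.

To compute it on $\varepsilon$, choose $u\in\cU^0$ producing $\varepsilon$ on
every $n$-simplex. Lift $\partial u\in\cQ^1$ to $\xi\in\cG^1$. The result is
$\partial\xi$. Let $\beta$ be an inner hinge, and number the vertices $w_j$ of
its link so that the simplices $s_j=\beta w_jw_{j+1}$ are positively oriented.
Orient $f_j$ as $\beta w_j$, a choice that does not affect $\partial\xi$. Then
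$$
(s_{j-1}:f_j)=-(s_j:f_j)=(f_j:\beta)=(-1)^{n-1}.
$$
Therefore $(\partial\xi)_\beta$ is the sum in (\ref{holonomy}), and the claim
follows from Lemma~\ref{lem hinge}.

The claim shows that $d^1d^0=0$ and $\partial d^1=0$. Thus $\cR$ is a complex,
and there is an exact sequence
\be
0\to\cK\to\cR\to\cP\to0,\qquad \cP=(\cR^0\xrightarrow{d^0}\cR^1).
\label{ses3}
\ee
By (\ref{les1}) we have $H^*(\cP)=H^*(\cQ)$. By the claim, the connecting map
of (\ref{ses3}) is again $\delta$. Hence the long exact sequences identify the
cohomology of both $\cR$ and $\cG$ with
$$
H^0(\cQ),\quad\ker\delta,\quad\coker\delta,\quad H^3(\cK),\ \ldots,\ H^n(\cK)
$$
in degrees $0,1,2,3,\ldots,n$. \done

The proof shows also that these identifications make the long exact sequence
of (\ref{ses3}) coincide with that of the second sequence in (\ref{ses}).

\section{The invariant of all moves}
\label{sec inv}

Let $h$ be a basis of $H^*(M;\g_\varphi)$. Theorem~\ref{th coh} transfers it to
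$H^*(\cR)$, whatever the triangulation and the realization.

\begin{theorem}
\label{th main}
The number
\be
I(M,\varphi,h)=\tau(\cR,h)\prod_{q=0}^n\
\prod_{\sigma\ {\rm inner},\ \dim\sigma=n-q}\Delta_\sigma^{(-1)^q(q-1)}
\label{I}
\ee
equals the Reidemeister torsion $\tau(M,\g_\varphi,h)$. In particular, it
depends neither on the triangulation nor on the realization.
\end{theorem}

{\it Proof}. Give $\cQ$ the bases $c_\cQ$ of Lemma~\ref{lem simplex}. Choose any
bases $h'$ of $H^*(\cK)$ and $h''$ of $H^*(\cQ)=H^*(\cP)$. We apply (T1) three
times.

First take $0\to\cQ\to\cU\to\cE\to0$, with the standard bases in
$H^0(\cU)=\cR^0$ and $H^0(\cE)=\cR^1$. By (\ref{split}) and (T2), the complexes
$\cU$ and $\cE$ have torsion~$1$. The long exact sequence is (\ref{les1}), in
which $\cR^0$ and $\cR^1$ stand in degrees $1$ and $2$. By (\ref{tau}) its
torsion is $\tau(\cP,h'')^{-1}$. Therefore
\be
\tau(\cQ,h'')=\tau(\cP,h'').
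\label{QP}
\ee

Next take (\ref{ses3}) and $0\to\cK\to\cG\to\cQ\to0$. In the latter, use the
bases $\tilde c$ of Lemma~\ref{lem simplex} for $\cG$, and write $\tilde\tau$
for the resulting torsion. Both sequences then have compatible bases, and they
have the same long exact sequence $\cH$. Hence, by (\ref{QP}),
\begin{align*}
\tau(\cR,h)&=\tau(\cK,h')\,\tau(\cP,h'')\,\tau(\cH)\\
&=\tau(\cK,h')\,\tau(\cQ,h'')\,\tau(\cH)=\tilde\tau(\cG,h).
\end{align*}

It remains to pass from $\tilde c$ to the standard bases of $\cG$. By
(\ref{locdet}), each inner simplex of codimension $q$ multiplies $D_q$ by
$\Delta_\sigma^{1-q}$. It therefore multiplies the torsion by
$\Delta_\sigma^{(-1)^q(q-1)}$. So (\ref{I}) equals $\tau(\cG,h)$, which is
$\tau(M,\g_\varphi,h)$ by (T3). \done

\section{Even and odd dimensions}
\label{sec parity}

In this Section $M$ is closed. We combine Theorem~\ref{th main} with two
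classical arguments: the duality for torsions (cf.\ \cite{MilnorD}) and the
computation for lens spaces.

Let $n$ be even. Let $F$ be a representation of $\pi_1(M)$ preserving a
nondegenerate symmetric form, and give it a basis with Gram determinant $\pm1$.
Let $P_q$ be the matrix of the cup product pairing
$H^q(M;F)\times H^{n-q}(M;F)\to\mathbb R$ in a basis $h$. Then
\be
\tau(M,F,h)^2=\prod_{q=0}^n|\det P_q|^{(-1)^{q+1}}.
\label{duality}
\ee
Indeed, the form makes the cochain complexes of the triangulation and of the
dual cell decomposition dual to each other as based complexes, with degree $q$
paired to degree $n-q$. On cohomology this is the cup product pairing, up to
signs. Let $h^\vee$ be the basis dual to $h$. Passing to dual bases inverts
every determinant in (\ref{tau}), and $q$ and $n-q$ have the same parity. So
$\tau(M,F,h^\vee)=\tau(M,F,h)^{-1}$. Since $[h^q/(h^\vee)^q]=|\det P_q|$, we
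obtain (\ref{duality}).

\begin{theorem}
\label{th even}
Let $n$ be even. For every homotopy equivalence $g\colon M'\to M$ of closed
oriented PL manifolds,
$$I(M',\varphi\circ g_*,g^*h)=I(M,\varphi,h).$$
If $\varphi$ is trivial and $h$ is the product of an integral basis of
$H^*(M;\mathbb R)$ with $c_\g$, then $I(M,\varphi,h)=1$.
\end{theorem}

{\it Proof}. For $\kappa=\pm1$, formula (\ref{duality}) applies to
$\g=\Lambda^2W^*$ with the form induced from $W$. For $\kappa=0$, it applies to
the outer terms of the sequence
$0\to\mathbb R^n\to\g\to\mathfrak{so}_n\to0$, where $\mathbb R^n$ consists of
the translations. In that case (T1) gives
$$
I(M,\varphi,h)=\tau(M,\mathbb R^n,h')\,\tau(M,\mathfrak{so}_n,h'')\,\tau(\cH).
$$
Thus $I$ is always computed from cup products and a long exact sequence of
coefficients. A homotopy equivalence preserves both, up to the sign of the
fundamental class. If $\varphi$ is trivial, apply (\ref{duality}) to the form
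for which $c_\g$ is orthonormal. All $|\det P_q|$ are then $1$, by Poincar\'e
duality over $\mathbb Z$. \done

Now let $n=2m-1\ge3$. The lens space $L(p;k_1,\ldots,k_m)$ is the quotient of
the unit sphere in $\mathbb C^m$ by the map $t\colon z_j\mapsto
e^{2\pi ik_j/p}z_j$. Let $\bar k_j$ be the inverse of $k_j$ modulo $p$. For a
$p$th root of unity $\zeta\ne1$, let $\varphi_\zeta(t)$ rotate the plane
$(e_1,e_2)$ by $\zeta$ and fix the other $e_i$. Then
\be
\g_{\varphi_\zeta}=\mathbb C_\zeta^{\,n-1}\oplus\mathbb R^\mu,
\qquad\mu=1+\binom{n-1}2,
\label{decomp}
\ee
where $t$ acts on $\mathbb C_\zeta$ by $\zeta$ and on $\mathbb R^\mu$ trivially.
The cohomology consists of two copies of $\mathbb R^\mu$, in degrees $0$ and
$n$. We give them their standard bases $h$.

\begin{theorem}
\label{th odd}
For each of the three geometries,
\be
I\bigl(L(p;k_1,\ldots,k_m),\varphi_\zeta,h\bigr)=
p^{-(m-1)\mu}\prod_{j=1}^m|\zeta^{\bar k_j}-1|^{2(n-1)}.
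\label{lens}
\ee
For given $n$ and $p$, these numbers determine the lens space up to isometry.
In no odd dimension $n\ge3$ is $I$ a homotopy invariant.
\end{theorem}

{\it Proof}. The standard decomposition has one cell in each dimension. Its
differentials are alternately $t^{\bar k_j}-1$ and $1+t+\cdots+t^{p-1}$
\cite[\S12]{Milnor}. Each summand $\mathbb C_\zeta$ of (\ref{decomp}) therefore
contributes $\prod_j|\zeta^{\bar k_j}-1|^2$, and each trivial summand
contributes $p^{-(m-1)}$. This proves (\ref{lens}). By Franz's theorem
\cite[\S12]{Milnor}, the products $\prod_j|\zeta^{\bar k_j}-1|$ for all
$\zeta\ne1$ determine the residues $\pm k_j$ up to order. These determine the
lens space.

Finally, $L(7;1,\ldots,1)$ and $L(7;1,\ldots,1,2,4)$ have the same product of
the $k_j$ modulo $7$. Hence there is a homotopy equivalence between them
preserving $t$ \cite[\S12]{Milnor}. For $\zeta=e^{2\pi i/7}$ their invariants
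differ, because $|\zeta-1|<1$ while $|\zeta^2-1|$ and $|\zeta^4-1|$
exceed~$1$. \done

\section{Return to dimension four}
\label{sec four}

Let $n=4$ and $\kappa=0$, and let $M$ be closed, with Euler characteristic
$\chi$ and $N_k$ simplices of dimension $k$. Write $S$ for the areas of
triangles and $V$ for the unsigned volumes of 4-simplices. Formula (\ref{I})
reads
$$
I=\tau(\cR,h)\,\frac{\prod2S}{\prod24V\,\prod L}.
$$
The Dehn--Sommerville relations give $N_2=4N_1-10(N_0-\chi)$ and
$N_4=2N_1-6(N_0-\chi)$. So the formula can be rewritten as
\be
2^{N_1}\,\tau(\cR,h)\,\frac{\prod S}{\prod V}=
(2^83^6)^{\chi-N_0}\cdot\prod_a(72L_a)\cdot I .
\label{four}
\ee

The invariant of moves $3\to3$ in \cite[Theorem~5]{I} is
$$
{\cal J}=\frac{\prod S\cdot\bigwedge_{\ol{\cal D}}dS\cdot
\bigwedge_{\ol{\cal C}}dL}{\det{\cal B}\cdot\prod V}.
$$
Here $\cal B$ is a maximal nondegenerate square submatrix of
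$(\partial\omega_\beta/\partial L_a)$, with rows $\cal D$ and columns $\cal C$,
and bars denote complements. The form $\bigwedge dL$ is evaluated on a basis
$z$ of the kernel of this matrix. The form $\bigwedge dS$ is evaluated on a
basis $z'$ of the kernel of its transpose, that is, of $(\coker d^1)^*$.

Choose $h$, $b^0$, $b^2$, $b^3$ as in (\ref{tau}) for the complex $\cR$. Take
$z=(d^0b^0,h^1)$, and let $z'$ be dual to the basis $(h^2,b^2)$ of
$\coker d^1$. Since $\cal J$ is a product of top-degree forms, its value on
these bases determines it.

\begin{theorem}
\label{th J}
For every closed oriented four-manifold $M$ and every $\varphi$,
$$
|{\cal J}(z,z')|=\frac{D_0D_4}{D_3}\cdot(2^83^6)^{\chi-N_0}\cdot
\prod_a(72L_a)\cdot\tau(M,\g_\varphi,h).
$$
\end{theorem}

The determinants $D_0$, $D_3$, $D_4$ are taken in spaces attached to vertices
and edges only. They just record the normalization of $z$ and $z'$, and they
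equal $1$ for suitably scaled $b^0,b^2,b^3$ when these families are nonempty.

\medskip

{\it Proof}. Let $b^1$ consist of the coordinate vectors of the edges in
$\cal C$, for the coordinates $dL=2\varepsilon$. Then
$2^{N_1}D_1=|\bigwedge_{\ol{\cal C}}dL\,(z)|$. Let $y$ consist of the coordinate
vectors of the triangles in $\ol{\cal D}$. Then $[d^1b^1,y/c^2]=|\det{\cal B}|$.
In $\coker d^1$ we have $[y/h^2,b^2]=|\bigwedge_{\ol{\cal D}}dS\,(z')|$, so
$D_2=|\det{\cal B}|\,/\,|\bigwedge_{\ol{\cal D}}dS\,(z')|$. Consequently,
$$
|{\cal J}(z,z')|=2^{N_1}\frac{D_1}{D_2}\,\frac{\prod S}{\prod V},
\qquad \frac{D_1}{D_2}=\tau(\cR,h)\,\frac{D_0D_4}{D_3}.
$$
Now apply (\ref{four}) and Theorem~\ref{th main}. \done

The longer sequence of \cite[Section~4]{III} has the form
\be
0\to\mathfrak a\to(dx,dg)\to(dL)\to(d\omega)\to(d\vec v)^*\to(d\sigma)^*
\to(d\sigma)_0^*\to0.
\label{Kseq}
\ee
Here $\mathfrak a$ consists of the infinitesimal motions commuting with
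$\varphi$, while $(dx)=\cR^0$ and $(dg)$ describes deformations of $\varphi$. An
{\em edge deviation} $d\vec v_a$ is a vector orthogonal to the edge $a$. A
{\em vertex deviation} $d\sigma_v$ is a bivector. The two maps following
$(d\omega)$ are the transposes of the maps
\be
dS_\beta=-\sum_{a\subset\beta}l_a\,\nu_{a\beta}\cdot d\vec v_a,\qquad
d\vec v_a=l_a^{-1}\,\iota_{t_a}(d\sigma_v-d\sigma_w),
\label{Kmaps}
\ee
see \cite[Section~4]{II} and \cite[Section~4]{III}. In these formulas $t_a$ is
the unit vector along $a=vw$, and $\nu_{a\beta}$ is the inward unit normal to
$a$ in the triangle $\beta$. For trivial $\varphi$, the space $(d\sigma)_0$
consists of the families $d\sigma_v=T+*(x_v\wedge s)$. Here $x_v$ is the
position of $v$, and the components of the bivector $T$ and of the vector $s$
serve as coordinates.

Suppose that (\ref{Kseq}) is exact, and let $\tau_{\rm K}$ be its torsion, with
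the minor of $(dx,dg)\to(dL)$ in the numerator. Up to a constant factor, the
invariant obtained in \cite{III} is
$$
I_{\rm K}=\tau_{\rm K}\,(2^83^6)^{N_0}\,
\frac{\prod S}{\prod V\,\prod72\,l^5}.
$$

\begin{theorem}
\label{th K}
The cohomology of (\ref{Kseq}) in the terms $(d\omega)$ and $(d\vec v)^*$ is
$H^2(M;\g_\varphi)$ and $H^3(M;\g_\varphi)$, respectively. Moreover:
\begin{enumerate}
\item For trivial $\varphi$, the sequence is exact if and only if $M$ is a
rational homology sphere. In that case $|I_{\rm K}|=2^{16}3^{12}$, as for $S^4$.
\item For finite $\pi_1(M)$ and nontrivial $\varphi$, the sequence is never
exact.
\end{enumerate}
\end{theorem}

{\it Proof}. Identify rotations of $\mathbb R^4$ with bivectors. Then $J_\beta$
is the Hodge dual of the unit bivector of $\beta$. Write the elements of
$\cK(a)$ as $*(t_a\wedge y_a)$ with $y_a\perp t_a$, and those of $\cK(v)$ as
$*\Sigma_v$. The unit bivector of $\beta$ is
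$(\beta:a)\,t_a\wedge\nu_{a\beta}$. So the last two maps of $\cR$ are
$$
\sum_\beta x_\beta J_\beta\ \mapsto\ y_a=\sum_{\beta\supset a}x_\beta\,\nu_{a\beta},
\qquad
(y_a)\ \mapsto\ \Sigma_v=\sum_{a\ni v}(a:v)\,t_a\wedge y_a .
$$
With $-l_ay_a$ in place of $y_a$ as coordinates on $\cK^3$, their transposes
are exactly (\ref{Kmaps}). Thus the part of (\ref{Kseq}) from $(dL)$ to
$(d\sigma)^*$ is the corresponding part of $\cR$. The first assertion now
follows from Theorem~\ref{th coh}.

Let $\varphi$ be trivial. Exactness forces $b_2(M)=b_3(M)=0$, so $M$ is a
rational homology sphere. Conversely, for such $M$ we have $(dg)=0$, and the
cohomology of $\cR$ consists of $H^0=\g=\mathfrak a$ and $H^4=\g$. The
isomorphism $H^4(\cR)\to\g$ adds up the fields at all vertices. The sum has
rotation part $\sum_v*\Sigma_v$ and translation part $-\sum_v(*\Sigma_v)x_v$. Up
to signs and order, the ten components of this sum are the pairings of
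$(\Sigma_v)$ with the basis of $(d\sigma)_0$. Hence (\ref{Kseq}) is exact, and
its end terms supply the basis $h$ of Theorem~\ref{th even}. Taking the
coordinates $dL$ and $-l_ay_a$ into account, we get
$|\tau_{\rm K}|=2^{N_1}\tau(\cR,h)\prod l^3$. Formula (\ref{four}) then gives
$|I_{\rm K}|=(2^83^6)^\chi I$. Here $\chi=2$, and $I=1$ by
Theorem~\ref{th even}.

Let $\pi_1(M)$ be finite. Then the cohomology with coefficients in $\g_\varphi$
vanishes in degrees $1$ and $3$. In degrees $0$ and $4$ it has dimension
$\alpha=\dim\mathfrak a$. Counting the Euler characteristic, we find
$$
\dim H^2(M;\g_\varphi)=10\chi-2\alpha=10\,b_2(M)+2(10-\alpha).
$$
The adjoint representation of $G$ is faithful, so $\alpha<10$ for nontrivial
$\varphi$. Then $H^2\ne0$. \done

\section{Discussion}
\label{sec disc}

Theorem~\ref{th main} frees the invariant of \cite{I} from the restriction to
moves $3\to3$, and that of \cite{III} from the exactness assumption. The
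constants $72$ and $2^83^6$ were found in \cite{II,III} by following individual
moves. In (\ref{four}) they come from the Dehn--Sommerville relations, and the
agreement is an independent check of (\ref{main}). Theorem~\ref{th K} confirms
the suspicion of \cite{II} that exactness fails for $S^2\times S^2$, where
$H^2$ has dimension~$20$.

For four-dimensional topology the conclusion is negative. By
Theorem~\ref{th even}, the invariant cannot separate homotopy equivalent closed
four-manifolds, for any representation and in any of the three geometries. In
particular it does not detect exotic PL structures. The success of the
three-dimensional invariant in \cite{3dim2} is instead a feature of all odd
dimensions. For $n=3$ and $\kappa=0$, expression (\ref{I}) is the torsion
computed in the coordinates $dl$ and multiplied by $\prod l^2/\prod6V$, as in
\cite[Theorem~1]{II}. So Theorem~\ref{th main} extends Martyushev's observation
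from lens spaces to all closed oriented three-manifolds.

Two questions are left open. All our determinants are taken in absolute value,
so we have not studied the sign of the invariant. We have also differentiated
only at configurations whose deficit angles vanish. It would be interesting to
allow prescribed nonzero deficit angles along a submanifold of codimension two,
as is done for knots in \cite{Kknots}.

\end{document}
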